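\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{res}{Remarks}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\title[Liouville theorem for the parabolic Lane--Emden system]
{A Liouville theorem and blow-up asymptotics for the parabolic
Lane--Emden system beyond the Fujita range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonnegative solutions of
$$u_t=\delta_1\Delta u+v^p,\qquad v_t=\delta_2\Delta v+u^q$$
in $n$ space dimensions, where $p,q>1$ and $\delta_1,\delta_2>0$ are arbitrary.
We show that every ancient solution in $\R^n$ is independent of $x$ when
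$pq\le 1+8/n$. The constant $8$ cannot be increased. It follows that blow-up is
of type~I, is governed by the associated ODE, and does not occur on the boundary.
For time-nondecreasing solutions in bounded domains, these blow-up properties
are obtained for all $p,q,n$. Except near the essentially scalar case $p=q$,
$\delta_1=\delta_2$, entire solutions had been excluded only in the Fujita range,
which is about half as wide for large $n$, and ancient solutions had not been
classified in any range.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the parabolic Lane--Emden system
\begin{equation}\label{sys}
\begin{cases}
u_t=\delta_1\Delta u+v^p,\\
v_t=\delta_2\Delta v+u^q,
\end{cases}
\end{equation}
in $n\ge1$ space dimensions. Throughout, $p,q>1$, the diffusivities
$\delta_1,\delta_2>0$ are arbitrary, and solutions are classical and nonnegative.
Let
$$\alpha=\frac{p+1}{pq-1},\qquad \beta=\frac{q+1}{pq-1},$$
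and define $\Gamma_1,\Gamma_2>0$ by $\alpha\Gamma_1=\Gamma_2^p$,
$\beta\Gamma_2=\Gamma_1^q$. The system has the explicit solutions
\begin{equation}\label{ode}
u=\Gamma_1(T^*-t)^{-\alpha},\qquad v=\Gamma_2(T^*-t)^{-\beta},\qquad t<T^*.
\end{equation}
We ask whether these are the only nontrivial \emph{ancient} solutions, that is,
solutions in $(-\infty,T)\times\R^n$. A positive answer excludes nontrivial
\emph{entire} solutions (those defined in $\R\times\R^n$). It also determines
the rate and the local behavior of blow-up for arbitrary initial data.

\smallskip
For the equation $u_t=\Delta u+u^p$, the answer is positive exactly when
$(n-2)p<n+2$. This results from the works of Giga and Kohn \cite{GK}, Merle and
Zaag \cite{MZ} and Quittner \cite{Q}; see also \cite{BV,PQS,QS}. The proofs in
\cite{GK,MZ,Q} rest on a monotone energy, and no such functional is known for
\eqref{sys}. The counterpart of the Sobolev exponent is the hyperbola
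$\alpha+\beta=(n-2)/2$: positive steady states exist whenever
$\alpha+\beta\le(n-2)/2$, see \cite{SZ}.

\smallskip
Two kinds of results are available for \eqref{sys}. First, in the Fujita range
\begin{equation}\label{fujita}
\max(\alpha,\beta)\ge n/2,
\end{equation}
there is no nontrivial global solution \cite{EH,FLU}, hence no entire one. This
leads to type~I blow-up estimates \cite{CF,FS}. The argument applies to
supersolutions, and it gives no classification of ancient solutions. Secondly,
Andreucci, Herrero and Vel\'azquez \cite{AHV} and Zaag \cite{Z} proved
classification theorems for $\delta_1=\delta_2$ by perturbation from the scalar
equation, assuming that $p$ and $q$ are sufficiently close to a common
subcritical exponent. Outside this perturbative regime, two problems have, to our
knowledge, remained open: to exclude entire solutions in an explicit range beyond
\eqref{fujita}, and to classify ancient solutions in any range at all.

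\smallskip
We solve both problems by building on an idea of Souplet and Tayachi \cite{ST},
who found how to adapt the Friedman--McLeod auxiliary functions to unequal
diffusivities. Our results hold under the condition
\begin{equation}\label{simple}
pq\le 1+\frac8n .
\end{equation}
More generally, they hold if there exist $\theta_1,\theta_2>0$ with
$\theta_1+\theta_2=1$ such that
\begin{equation}\tag{H}\label{H}
p\,\frac{\delta_1\theta_1}{\delta_2\theta_2}<1+\frac{8\theta_2}{n},\qquad
q\,\frac{\delta_2\theta_2}{\delta_1\theta_1}<1+\frac{8\theta_1}{n}.
\end{equation}
We check in Section~3 that \eqref{simple} implies \eqref{H} for all
$\delta_1,\delta_2$. When $\delta_1=\delta_2$, the choice $\theta_i=1/2$ shows
that \eqref{H} also holds for $p,q<1+4/n$.

\begin{thm}[Liouville theorem]\label{th1}
Assume \eqref{simple} or, more generally, \eqref{H}, and let $T\in\R$. Every
solution of \eqref{sys} in $(-\infty,T)\times\R^n$ either vanishes identically
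or is given by \eqref{ode} for some $T^*\in[T,\infty)$. In particular, the only
entire solution is $u=v=0$.
\end{thm}

No bound, symmetry or monotonicity is assumed. A first consequence is an estimate
which contains the blow-up rate, the initial blow-up rate and the decay rate of
global solutions.

\begin{thm}[Universal bounds]\label{th2}
Assume \eqref{H}. There exists $C=C(n,p,q,\delta_1,\delta_2)$ such that, for any
domain $\Omega\subset\R^n$ and $-\infty\le T_1<T_2\le\infty$, every solution of
\eqref{sys} in $(T_1,T_2)\times\Omega$ satisfies
$$u^{1/\alpha}+v^{1/\beta}\le C\Bigl(\frac1{t-T_1}+\frac1{T_2-t}
+\frac1{\operatorname{dist}^2(x,\partial\Omega)}\Bigr),$$
with the conventions $\operatorname{dist}(x,\emptyset)=\infty$ and $1/\infty=0$.
\end{thm}

Next let $\Omega$ be $\R^n$ or a smooth bounded domain, not necessarily convex.
We complement \eqref{sys} with
\begin{equation}\label{ibc}
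u=v=0\ \hbox{ on }\partial\Omega,\qquad u(0)=u_0,\quad v(0)=v_0,\qquad
0\le u_0,v_0\in L^\infty(\Omega).
\end{equation}
Let $T$ be the maximal existence time in $L^\infty(\Omega)$. If $T<\infty$, then
$a\in\overline\Omega$ is called a blow-up point if $(u+v)(t_k,x_k)\to\infty$
along some sequence $(t_k,x_k)\to(T,a)$.

\begin{thm}[Blow-up asymptotics]\label{th3}
Let $(u,v)$ solve \eqref{sys}, \eqref{ibc} with $T<\infty$. Suppose that either

(a) condition \eqref{H} holds; or

(b) $\Omega$ is bounded and $u_t,v_t\ge0$ (with no restriction on $p,q,n$).

\noindent Then the following properties hold.

(i) As $t\to T$, we have $(T-t)^\alpha\|u(t)\|_\infty\to\Gamma_1$ and
$(T-t)^\beta\|v(t)\|_\infty\to\Gamma_2$.

(ii) For each $\eta>0$ there exists $C_\eta>0$ such that
$$|u_t-v^p|\le\eta v^p+C_\eta,\qquad |v_t-u^q|\le\eta u^q+C_\eta
\qquad\hbox{in }[T/2,T)\times\Omega.$$

(iii) Every blow-up point $a$ lies in $\Omega$ and, uniformly for bounded $y$,
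$$\lim_{t\to T}(T-t)^\alpha u\bigl(t,a+y\sqrt{T-t}\bigr)=\Gamma_1,\qquad
\lim_{t\to T}(T-t)^\beta v\bigl(t,a+y\sqrt{T-t}\bigr)=\Gamma_2.$$
\end{thm}

\begin{res}\label{rem1}
(a) Put $n_*=8/(pq-1)$, so that \eqref{simple} reads $n\le n_*$. If
$n\ge n_*+4$, then $p+q\le pq+1$ gives
$\alpha+\beta\le 1+n_*/2\le(n-2)/2$. The conclusion of Theorem~\ref{th1} then
fails, because of the steady states of \cite{SZ}. (In the stationary problem,
the $\delta_i$ are removed by multiplying $u,v$ by constants.) Thus, \emph{for
each system \eqref{sys}, the Liouville property is now decided in all dimensions
except at most four}. In particular, the constant $8$ in \eqref{simple} is optimal.

(b) We do not reach the whole subcritical range $\alpha+\beta>(n-2)/2$. A
Liouville theorem in that range would include the Lane--Emden conjecture for
$p,q>1$ (see \cite{BM,S2}). We make no claim of novelty concerning steady states.

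(c) Condition \eqref{fujita} reads $n\le\frac14(1+\max(p,q))\,n_*$. For $p,q$
close to $1$, it therefore leaves about $n_*/2$ dimensions undecided. If $n\ge4$,
then \eqref{fujita} forces $\max(p,q)<3$, so it is strictly stronger than
\eqref{simple}. For $n\le3$, part of the Fujita range may lie outside \eqref{H},
and we do not classify ancient solutions there. However, \eqref{H} is an open
condition and $\sqrt{1+8/n}\ge1+2/n$. Hence it covers pairs $(p,q)$ outside
\eqref{fujita} for every $n,\delta_1,\delta_2$.

(d) In case (b) of Theorem~\ref{th3}, type~I upper bounds with unspecified
constants are due to Deng \cite{D} for $\delta_1=\delta_2$, and to \cite{ST} in
general. For radial solutions of the scalar equation, the limit in (iii) goes
back to \cite{BE}. Particular solutions of \eqref{sys} with this behavior were
constructed in \cite{GNZ}. For single-point blow-up of radially decreasing
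solutions, see \cite{S1,MST}.
\end{res}

\section{Outline of proof of Theorem~\ref{th1}}

From now on we write $(u_1,u_2)=(u,v)$, $(p_1,p_2)=(p,q)$ and
$(\alpha_1,\alpha_2)=(\alpha,\beta)$. Whenever $i\in\{1,2\}$, the letter $j$
denotes the other index. Thus
$$\partial_tu_i=\delta_i\Delta u_i+u_j^{p_i},\qquad p_i\alpha_j=\alpha_i+1,\qquad
\alpha_i\Gamma_i=\Gamma_j^{p_i}.$$

Extending the method of Friedman and McLeod \cite{FM}, Souplet and Tayachi
\cite[Section~5]{ST} showed that the functions $\partial_tu_i-\eps_iu_j^{p_i}$
satisfy a cooperative system of inequalities, provided that
$\delta_i^{-1}(\eps_i^{-1}-1)$ does not depend on $i$. This relation means that
$\eps_i=\eps/(\delta_i+\eps)$ for some $\eps>0$. The two functions are then
multiples of $(\partial_t+\eps\Delta)u_i$, with the same operator for both
components. For time-nondecreasing solutions the maximum principle yields
\begin{equation}\label{FM}
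u_t\ge\gamma v^p,\qquad v_t\ge\gamma u^q\qquad\hbox{for some constant }\gamma>0.
\end{equation}
The monotonicity assumption provides the correct sign at the initial time.

Our first task is to prove \eqref{FM} for ancient solutions, where no initial sign
is available. We pass to $w_i=\log u_i$, which reverses the substitution used in
\cite{ST} and makes the coupling exponential. We then add a gradient term to the
above functions:
\begin{equation}\label{defJ}
J_i=\frac{(\partial_t+\eps\Delta)u_i}{u_i}-\mu_i|\nabla w_i|^2 .
\end{equation}
Such a term was introduced by Li and Yau \cite{LY} for the linear heat equation,
and it was used for scalar semilinear equations in \cite{Li,CCM,Lu}. It produces a
Hessian term, which acts as a quadratic absorption and makes initial information
unnecessary. For a system, the Hessian term must control both the coupling between
$J_1$ and $J_2$ and an indefinite quadratic form in the unrelated vectors
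$\nabla w_1,\nabla w_2$. The first requirement asks for large $\mu_i/\delta_i$,
the second for small $\mu_i/\delta_i$. Under the relation
$$\mu_1/\delta_1+\mu_2/\delta_2=1,$$
both lead to the same bound on $pq$. One parameter then remains free to
compensate for the ratio $\delta_1/\delta_2$.

Our second task is a rigidity statement, valid for all $p,q,n$: a positive ancient
solution satisfying \eqref{FM} is of the form \eqref{ode}. We first bound the
product $uv$, as is done for the exponentiated unknowns in \cite{ST}. We then
prove the matrix inequality $D^2w_i\ge-\lambda\,\partial_tw_i\,\mathrm{Id}$ for
large $\lambda$, and show that it improves itself until $\lambda=0$. Hence $w_i$
is convex and bounded above in $x$, so it is constant in $x$. This step is in the
spirit of Hamilton's matrix Harnack estimate \cite{Ha} and of the convexity
estimates for mean convex flows \cite{HS}.

\smallskip
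Section~3 establishes \eqref{FM} for ancient solutions. Section~4 contains the
rigidity statement and the proofs of Theorems~\ref{th1} and~\ref{th2}. Section~5
treats the half-space and proves Theorem~\ref{th3}.

\section{A monotonicity estimate for ancient solutions}

This section is devoted to the following result, which is the only place where
\eqref{H} enters directly.

\begin{pro}\label{key}
Assume \eqref{simple} or \eqref{H}. There exists $\gamma>0$ such that every
positive solution of \eqref{sys} in $(-\infty,T)\times\R^n$ satisfies
\begin{equation}\label{harnack}
\partial_tu_i\ge\gamma\Bigl(u_j^{p_i}+\frac{|\nabla u_i|^2}{u_i}\Bigr),
\qquad i=1,2.
\end{equation}
\end{pro}

\subsection{Logarithmic variables and a maximum principle}
Let $(u_1,u_2)$ be a positive solution in $(-\infty,T)\times\R^n$. It is smooth by
parabolic regularity. The functions $w_i=\log u_i$ satisfy
\begin{equation}\label{eqw}
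\partial_tw_i=\delta_i\bigl(\Delta w_i+|\nabla w_i|^2\bigr)+A_i,\qquad
A_i:=\frac{u_j^{p_i}}{u_i}=e^{p_iw_j-w_i}.
\end{equation}
Set $\cL_i=\partial_t-\delta_i\Delta-2\delta_i\nabla w_i\cdot\nabla$.
Differentiating \eqref{eqw}, we get, for any unit vector $\xi$,
\begin{align}
\cL_i\,\partial_tw_i&=A_i\,\partial_t(p_iw_j-w_i),\label{id1}\\
\cL_i|\nabla w_i|^2&=-2\delta_i|D^2w_i|^2
 +2A_i\nabla w_i\cdot\nabla(p_iw_j-w_i),\label{id2}\\
\cL_i\,\partial_\xi^2w_i&=2\delta_i|\nabla\partial_\xi w_i|^2
 +A_i\,\partial^2_\xi(p_iw_j-w_i)
 +A_i\bigl(\partial_\xi(p_iw_j-w_i)\bigr)^2.\label{id3}
\end{align}
Here $|D^2w_i|$ is the Hilbert--Schmidt norm. The next lemma is a version for
systems of the localization argument of \cite{LY}. It needs no growth assumption.

\begin{lem}\label{MP}
Let $P_1,P_2$ be smooth in $(-\infty,T)\times\R^n$ and let $\eta>0$. Suppose that,
for $i=1,2$,
\begin{equation}\label{hypMP}
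\cL_iP_i\ge\eta\bigl(|P_i|+|\nabla w_i|^2\bigr)^2
\quad\hbox{at every point where $P_i<0$ and $P_i\le P_j$.}
\end{equation}
Then $P_1,P_2\ge0$.
\end{lem}

\begin{proof}
By translation, it suffices to show that $P_i(0,0)\ge0$ when $T>0$. For $R>0$ and
$K\ge1$, define in $Q=(-R^2,0]\times B_R$
$$m=\frac{K}{t+R^2}+Kb,\qquad b=\frac{R^2}{(R^2-|x|^2)^2}.$$
We have $|\nabla b|\le4b^{3/2}$ and $0\le\Delta b\le(4n+24)b^2$. Therefore
$$|\cL_im|\le CK^{-1/2}\bigl(m^2+m^{3/2}|\nabla w_i|\bigr)
\le 2CK^{-1/2}\bigl(m+|\nabla w_i|^2\bigr)^2,$$
with $C=C(n,\delta_1,\delta_2)$. Fix $K$, independent of $R$, such that
$2CK^{-1/2}<\eta$.

The function $\min(P_1,P_2)+m$ tends to $+\infty$ at the parabolic boundary of $Q$.
If it is not positive in $Q$, consider one of its zeros with the smallest possible
time. At that point, for some $i$, we have $P_i=-m\le P_j$ and
$\cL_i(P_i+m)\le0$. By \eqref{hypMP},
$$\eta\bigl(m+|\nabla w_i|^2\bigr)^2\le\cL_iP_i\le|\cL_im|,$$
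which contradicts the choice of $K$. Hence $P_i(0,0)\ge-2KR^{-2}$ for $i=1,2$,
and we let $R\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
There are four steps.

\smallskip
{\bf Step 1.} {\it Condition \eqref{simple} implies \eqref{H}.}
For $\theta_1\in(0,1)$ and $\theta_2=1-\theta_1$, let
$$R_i=\frac{p_i\delta_i\theta_i}{\delta_j\theta_j(1+8\theta_j/n)}.$$
The quotient $R_1/R_2$ tends to $0$ as $\theta_1\to0$ and to $\infty$ as
$\theta_1\to1$. We may thus choose $\theta_1$ with $R_1=R_2$. By \eqref{simple},
$$R_1R_2=\frac{pq}{1+8/n+64\,\theta_1\theta_2/n^2}<1.$$
Hence $R_1=R_2<1$, which is \eqref{H}.

\smallskip
{\bf Step 2.} {\it Choice of the weights.}
With $\theta_i$ as in \eqref{H}, put $\mu_i=\delta_i\theta_i$. For $\eps\ge0$, let
$$\nu_i=\delta_i+\eps-\mu_i>0,\qquad
\sigma_i=\frac{8\delta_i\mu_i}{n(\delta_i+\eps)^2},\qquad
\kappa_i=\frac{p_i\mu_i^2}{\mu_j+(p_i-1)\eps}-\mu_i .$$
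For $\eps=0$ we have $\sigma_i=8\theta_i/n$ and $\sigma_i\nu_i=8\mu_i\theta_j/n$.
The two inequalities in \eqref{H} and their product then become
\begin{equation}\label{cond}
\kappa_1<\sigma_1\nu_1,\qquad\kappa_2<\sigma_2\nu_2,\qquad
pq<(1+\sigma_1)(1+\sigma_2).
\end{equation}
Fix $\eps>0$ so small that \eqref{cond} remains true. By the last inequality, we
can choose $c_1,c_2>0$ with $q/(1+\sigma_2)<c_2/c_1<(1+\sigma_1)/p$. Consequently
there exist $\sigma_i'\in(0,\sigma_i)$ such that
\begin{equation}\label{cond2}
p_i\frac{c_j}{c_i}-1\le\sigma_i',\qquad\kappa_i\le\sigma_i'\nu_i,\qquad i=1,2.
\end{equation}

\smallskip
{\bf Step 3.} {\it Differential inequalities for the auxiliary functions.}
The functions \eqref{defJ} can be written as
$$J_i=\partial_tw_i+\eps\Delta w_i+(\eps-\mu_i)|\nabla w_i|^2 .$$
Fix $i$ and put $X=\nabla w_i$, $Z=\nabla w_j$. We sum \eqref{id3} over an
orthonormal basis and combine the result with \eqref{id1} and \eqref{id2}. This
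gives
\begin{align*}
\cL_iJ_i={}&2\delta_i\mu_i|D^2w_i|^2+A_i(\partial_t+\eps\Delta)(p_iw_j-w_i)\\
&+A_i\bigl[\eps|p_iZ-X|^2+2(\eps-\mu_i)X\cdot(p_iZ-X)\bigr].
\end{align*}
Since $J_1$ and $J_2$ contain the same operator $\partial_t+\eps\Delta$, we have
$$(\partial_t+\eps\Delta)(p_iw_j-w_i)
=p_iJ_j-J_i+p_i(\mu_j-\eps)|Z|^2-(\mu_i-\eps)|X|^2 .$$
It follows that
\begin{align*}
\cL_iJ_i={}&2\delta_i\mu_i|D^2w_i|^2+A_i(p_iJ_j-J_i)\\
&+A_i\bigl[p_i\bigl(\mu_j+(p_i-1)\eps\bigr)|Z|^2-2p_i\mu_iX\cdot Z
+\mu_i|X|^2\bigr].
\end{align*}
The minimum of the last bracket over $Z\in\R^n$ is $-\kappa_i|X|^2$. Moreover
$|D^2w_i|^2\ge(\Delta w_i)^2/n$, and \eqref{eqw} gives
$$-(\delta_i+\eps)\Delta w_i=A_i+\nu_i|X|^2-J_i .$$
We thus obtain
\begin{equation}\label{ineqJ}
\cL_iJ_i\ge\frac{\sigma_i}4\bigl(A_i+\nu_i|X|^2-J_i\bigr)^2
+A_i(p_iJ_j-J_i)-\kappa_iA_i|X|^2 .
\end{equation}

\smallskip
{\bf Step 4.} {\it Conclusion.}
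Let $P_i=J_i/c_i$. Consider a point where $P_i<0$ and $P_i\le P_j$, and set
$S=|J_i|+\nu_i|\nabla w_i|^2$. There we have $J_j\ge-(c_j/c_i)|J_i|$. From
\eqref{cond2}, \eqref{ineqJ} and $4A_iS\le(A_i+S)^2$, we deduce
$$\cL_iJ_i\ge\frac{\sigma_i}4(A_i+S)^2-\sigma_i'A_iS
\ge\frac{\sigma_i-\sigma_i'}4\,S^2 .$$
Hence \eqref{hypMP} holds for some $\eta>0$, and Lemma~\ref{MP} gives
$J_1,J_2\ge0$. Substituting $\Delta u_i=(\partial_tu_i-u_j^{p_i})/\delta_i$ in
\eqref{defJ}, we arrive at
$$(\delta_i+\eps)\,\partial_tu_i\ge\eps u_j^{p_i}
+\delta_i\mu_i\frac{|\nabla u_i|^2}{u_i}.$$
This proves \eqref{harnack}. \qed

\section{Proofs of Theorems~\ref{th1} and \ref{th2}}

The remaining ingredient is the following rigidity property, in which
\eqref{H} is not assumed.

\begin{pro}\label{rigid}
Let $T\in\R$ and let $(u,v)$ be a positive solution of \eqref{sys} in
$(-\infty,T)\times\R^n$ which satisfies \eqref{FM}. Then $(u,v)$ is given by
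\eqref{ode} for some $T^*\in[T,\infty)$.
\end{pro}

We derive it from three lemmas. We shall use that \eqref{sys} and \eqref{FM} are
invariant under the rescalings
\begin{equation}\label{scal}
u_i(t,x)\ \longmapsto\ r^{2\alpha_i}u_i(t_0+r^2t,\,x_0+rx),\qquad r>0.
\end{equation}

\begin{lem}\label{typeI}
Under the assumptions of Proposition~\ref{rigid}, there exists $C>0$ such that
$$u_i+(T-t)^{1/2}|\nabla u_i|+(T-t)|\partial_tu_i|\le C(T-t)^{-\alpha_i},
\qquad i=1,2.$$
\end{lem}

\begin{proof}
Since $\frac1{p+1}+\frac1{q+1}=\frac{\alpha+\beta}{\alpha+\beta+1}$, the
inequalities \eqref{FM} imply
$$(uv)_t\ge\gamma(u^{q+1}+v^{p+1})\ge\gamma(uv)^{1+1/(\alpha+\beta)}.$$
Integration in time gives $uv\le C(T-t)^{-\alpha-\beta}$. Let $t'=(t+T)/2$. Using
\eqref{FM} again, we have $u(t')\ge u(t)$ and $v(t')\ge\gamma(t'-t)u^q(t)$. Hence
$u^{q+1}\le C(T-t)^{-\alpha-\beta-1}$. As $\alpha+\beta+1=(q+1)\alpha$, this is the
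required bound for $u$, and $v$ is treated in the same way. The derivative bounds
follow from interior parabolic estimates, after applying \eqref{scal} with
$r^2=T-t_0$.
\end{proof}

The next lemma is already contained in \eqref{harnack} when \eqref{H} holds. It is
needed for case (b) of Theorem~\ref{th3}.

\begin{lem}\label{grad}
Under the assumptions of Proposition~\ref{rigid}, there exists $c>0$ such that
\begin{equation}\label{wt}
\partial_tw_i\ge c\bigl(A_i+|\nabla w_i|^2\bigr),\qquad i=1,2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{FM} and symmetry, it suffices to show that $|\nabla u|^2\le Cuu_t$. Let
$f=v^p$, so that $f_t\ge0$, and let $G_s$ be the kernel of $e^{s\delta_1\Delta}$.
Fix $t<T$ and define, for $s>0$,
$$h(s)=G_s*f(t-s)>0,\qquad g(s)=G_s*f_t(t-s)\ge0 .$$
We apply Duhamel's formula to $u$ and to $u_t$. By Lemma~\ref{typeI} and
\eqref{FM},
\begin{equation}\label{duh}
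u(t)=\int_0^\infty h\,ds,\qquad u_t(t)=\int_0^\infty g\,ds,\qquad
\gamma h(s)\le G_s*u_t(t-s)\le u_t(t).
\end{equation}
The same lemma justifies the differentiations and the integration by parts below.
We have $h_s=\delta_1\Delta h-g$ and
$|\nabla G_s|^2/G_s=\Delta G_s+nG_s/(2\delta_1s)$. The Cauchy--Schwarz inequality
therefore gives
$$\delta_1\frac{|\nabla h|^2}{h}\le\delta_1\frac{|\nabla G_s|^2}{G_s}*f(t-s)
=h_s+g+\frac{n}{2s}h .$$
Let $\tau>0$ and $\rho(s)=\min(s,\tau)^{1/2}$. Since $\rho/s\le1/\rho$, we get
$$2\sqrt{\delta_1}\,|\nabla h|\le\frac h\rho+\rho\,\delta_1\frac{|\nabla h|^2}{h}
\le\Bigl(1+\frac n2\Bigr)\frac h\rho+\rho h_s+\sqrt\tau\,g .$$
Note that $\int_0^\infty\rho h_s\,ds=-\int_0^\infty\rho'h\,ds\le0$. Integrating in
$s$ and using \eqref{duh}, we find
$$2\sqrt{\delta_1}\,|\nabla u|\le\Bigl(1+\frac n2\Bigr)
\Bigl(\frac{2\sqrt\tau}{\gamma}\,u_t+\frac u{\sqrt\tau}\Bigr)+\sqrt\tau\,u_t .$$
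This holds at every point and for every $\tau>0$. It remains to take $\tau=u/u_t$.
\end{proof}

\begin{lem}\label{convex}
Under the assumptions of Proposition~\ref{rigid}, the functions $w_1,w_2$ are
convex in $x$.
\end{lem}

\begin{proof}
Fix a unit vector $\xi$. For $\lambda>0$ set
$P_i=\partial_\xi^2w_i+\lambda\partial_tw_i$. Let $I$ be the set of $\lambda>0$
for which $P_1,P_2\ge0$ everywhere. Since $\partial_tw_i>0$, if $\lambda\in I$
then $[\lambda,\infty)\subset I$. We must show that $I=(0,\infty)$.

By \eqref{id1} and \eqref{id3},
$$\cL_iP_i\ge2\delta_i(\partial_\xi^2w_i)^2+A_i(p_iP_j-P_i).$$
Put $\Lambda=\max_i p_i/(c\delta_i)$, with $c$ as in \eqref{wt}. At a point where
$P_i<0$ and $P_i\le P_j$, we have
$-\partial_\xi^2w_i=|P_i|+\lambda\partial_tw_i$ and $p_iP_j-P_i\ge-p_i|P_i|$.
Hence
$$\cL_iP_i\ge\delta_i\Bigl[2\bigl(|P_i|+\lambda\partial_tw_i\bigr)^2
-\Lambda|P_i|\,\partial_tw_i\Bigr].$$
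Since $\partial_tw_i\ge c|\nabla w_i|^2$, Lemma~\ref{MP} shows that $\lambda\in I$
as soon as
\begin{equation}\label{suff}
\Lambda|P_i|\,\partial_tw_i\le\bigl(|P_i|+\lambda\partial_tw_i\bigr)^2
\quad\hbox{on }\{P_i<0\},\qquad i=1,2.
\end{equation}

Condition \eqref{suff} holds if $\lambda\ge\Lambda/4$, so $I$ is nonempty. It also
holds if $\lambda+\lambda^2/\Lambda\in I$, because then
$\Lambda P_i\ge-\lambda^2\partial_tw_i$. If $\lambda_0=\inf I$ were positive, we
could pick $\lambda\in(0,\lambda_0)$ with $\lambda+\lambda^2/\Lambda>\lambda_0$.
This $\lambda$ would belong to $I$, which is absurd. Thus $\lambda_0=0$, and
letting $\lambda\to0$ gives $\partial_\xi^2w_i\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
By Lemmas~\ref{typeI} and \ref{convex}, each $w_i(t,\cdot)$ is convex and bounded
above on $\R^n$, hence constant. Thus $u'=v^p$ and $v'=u^q$. The quantity
$u^{q+1}/(q+1)-v^{p+1}/(p+1)$ is conserved, and it tends to $0$ as $t\to-\infty$
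by Lemma~\ref{typeI}. Therefore $v$ is a positive multiple of $u^{\beta/\alpha}$,
and $u'$ is a positive multiple of $u^{1+1/\alpha}$. It follows that $u$ and $v$
are positive multiples of $(T^*-t)^{-\alpha}$ and $(T^*-t)^{-\beta}$ for some
$T^*\in[T,\infty)$. The equations force the constants to be $\Gamma_1,\Gamma_2$.
\end{proof}

In the rest of the paper we use the notation
$$Y_i=(u_i/\Gamma_i)^{1/\alpha_i},\qquad M=Y_1+Y_2 .$$
These quantities are multiplied by $r^2$ under \eqref{scal}. We also record a
simple alternative:
\begin{equation}\label{alt}
\begin{array}{l}
\hbox{an ancient solution which is bounded on $\{t\le t_1\}$ for each $t_1<T$}\\
\hbox{is either positive or identically zero.}
\end{array}
\end{equation}
Indeed, if $u_i(t_0,x_0)=0$, then $u_i=0$ for $t\le t_0$ by the strong maximum
principle. The equation for $u_i$ then gives $u_j=0$ for $t\le t_0$. Both
components vanish for $t>t_0$ by uniqueness of bounded solutions. The same argument
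applies in a half-space with Dirichlet conditions.

\begin{proof}[Proof of Theorems~\ref{th1} and \ref{th2}]
For positive solutions, Theorem~\ref{th1} follows from Propositions~\ref{key}
and~\ref{rigid}. Since \eqref{ode} does not extend beyond $T^*$, we deduce from
\eqref{alt} that every bounded entire solution vanishes.

Theorem~\ref{th2} is now obtained by the rescaling method of \cite{PQS}. In view
of \eqref{scal}, it suffices to bound $M(0,0)$ uniformly over all solutions defined
near $Q=[-1,1]\times\overline B_1$. Suppose that $M_k(0,0)\to\infty$ for a sequence
of such solutions. Let $d(t,x)=1-\max(|t|^{1/2},|x|)$ and let $(t_k,x_k)$ maximize
$d^2M_k$ over $Q$. Put $d_k=d(t_k,x_k)$ and $r_k=M_k(t_k,x_k)^{-1/2}$. Then
$d_k/r_k\to\infty$, and
$$M_k\le4r_k^{-2}\quad\hbox{for }\max\bigl(|t-t_k|^{1/2},|x-x_k|\bigr)\le d_k/2 .$$
Rescale about $(t_k,x_k)$ with $r=r_k$. By parabolic estimates, a subsequence
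converges to a bounded entire solution with $M(0,0)=1$. This contradiction proves
Theorem~\ref{th2}.

Finally, Theorem~\ref{th2} shows that every ancient solution satisfies
$M\le C/(T-t)$. By \eqref{alt} it is positive or zero, and Theorem~\ref{th1} follows.
\end{proof}

\section{Blow-up asymptotics and proof of Theorem~\ref{th3}}

To handle the boundary of $\Omega$, we need a Liouville theorem in the half-space
$\R^n_+=\{x=(x_1,x');\ x_1>0\}$.

\begin{pro}\label{half}
Let $(u,v)$ be a bounded solution of \eqref{sys} in $(-\infty,0]\times\R^n_+$ with
$u=v=0$ on $\{x_1=0\}$. Assume either \eqref{H} or \eqref{FM}. Then $u=v=0$.
\end{pro}

\begin{proof}
{\bf Step 1.} {\it Monotonicity in $x_1$.}
We adapt the moving plane argument given in \cite{PQS} for the scalar equation.
Let $L>0$ be an upper bound for $u$ and $v$. Denote by $\mathcal S$ the set of all
solutions of the Dirichlet problem in $(-\infty,0]\times\R^n_+$ with
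$0\le u_1,u_2\le L$. For an element of $\mathcal S$ and $\lambda>0$, set
$$z_i^\lambda=u_i(t,2\lambda-x_1,x')-u_i(t,x)\quad\hbox{in }
\Sigma_\lambda=\{t\le0,\ 0<x_1<\lambda\}.$$
Then $z_i^\lambda\ge0$ on the lateral boundary of $\Sigma_\lambda$, and
\begin{equation}\label{eqz}
(\partial_t-\delta_i\Delta)z_i^\lambda\ge p_iu_j^{p_i-1}\min(z_j^\lambda,0).
\end{equation}

We claim that, unless $z_1^\lambda,z_2^\lambda\ge0$, there exist an index $j$ and
a point of $\Sigma_\lambda$ at which
\begin{equation}\label{bad}
z_j^\lambda<0\quad\hbox{and}\quad p_iu_j^{p_i-1}>b_i:=\delta_i/(2\lambda^2).
\end{equation}
Indeed, if there is no such point, then
$(\partial_t-\delta_i\Delta)z_i^\lambda\ge b_i\min(z_j^\lambda,0)$ for $i=1,2$.
For $t_0<0$, the function
$\phi=2Le^{-\min(b_1,b_2)(t-t_0)}\cos(x_1/\lambda)$ satisfies
$(\partial_t-\delta_i\Delta)\phi\ge b_i\phi$ and $\phi(t_0)\ge L$ in the strip.
The comparison principle for cooperative systems gives $z_i^\lambda\ge-\phi$ for
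$t\ge t_0$. Letting $t_0\to-\infty$ proves the claim.

Let $\lambda_*$ be the infimum of the $\lambda>0$ for which some element of
$\mathcal S$ violates $z_1^\lambda,z_2^\lambda\ge0$. Since \eqref{bad} is impossible
for small $\lambda$, we have $\lambda_*>0$. Assume that $\lambda_*<\infty$. By
continuity, $z_1^{\lambda_*},z_2^{\lambda_*}\ge0$ for every element of
$\mathcal S$. On the other hand, there exist $\lambda_k\to\lambda_*$, elements of
$\mathcal S$ and points of $\Sigma_{\lambda_k}$ at which \eqref{bad} holds, with
$j$ independent of $k$. After translations in $(t,x')$, these points have the form
$t=0$, $x=(\ell_k,0)$.

Along a subsequence, $\ell_k\to\ell\in[0,\lambda_*]$ and the solutions converge,
locally in $C^1$ up to the boundary, to an element of $\mathcal S$. By \eqref{bad},
the limit satisfies $u_j(0,\ell,0)>0$. Hence $\ell>0$, and the limit is positive by
\eqref{alt}. For this limit, $z_j^{\lambda_*}$ is a nonnegative supersolution of
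the heat equation with diffusivity $\delta_j$, by \eqref{eqz}, and it is positive
on $\{x_1=0\}$. The strong maximum principle and Hopf's lemma give
$$z_j^{\lambda_*}>0\ \hbox{ in }\Sigma_{\lambda_*},\qquad
\partial_{x_1}u_j>0\ \hbox{ on }\{x_1=\lambda_*\}.$$
However, \eqref{bad} yields in the limit $z_j^{\lambda_*}(0,\ell,0)\le0$ if
$\ell<\lambda_*$, and $\partial_{x_1}u_j(0,\ell,0)\le0$ if $\ell=\lambda_*$. This
contradiction shows that $\lambda_*=\infty$. Thus all elements of $\mathcal S$ are
nondecreasing in $x_1$.

\smallskip
{\bf Step 2.} {\it Comparison with the limit at infinity.}
We return to the given solution. By Step~1 and parabolic estimates, its translates
$u_i(t,x_1+k,x')$ converge locally in $C^{1,2}$ to a bounded ancient solution
$(\bar u_1,\bar u_2)$ in $\R^n$, with $u_i\le\bar u_i$. If $(u,v)$ satisfies
\eqref{FM}, so does the limit. If the limit is zero, we are done. Otherwise it is
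of the form \eqref{ode}, by \eqref{alt} and Theorem~\ref{th1} or
Proposition~\ref{rigid}. The quotients $U_i=u_i/\bar u_i\in[0,1]$ then satisfy
$$(\partial_t-\delta_i\Delta)U_i=\frac{\alpha_i}{T^*-t}\bigl(U_j^{p_i}-U_i\bigr)
\le\frac{\alpha_i}{T^*-t}(U_j-U_i).$$
Let $\delta=\min(\delta_1,\delta_2)$, $t_0<0$ and
$E=\operatorname{erf}\bigl((x_1+1)/\sqrt{4\delta(t-t_0)}\bigr)$. In $\R^n_+$ we
have $E(t_0)=1$ and $\Delta E\le0$, hence $E_t=\delta\Delta E\ge\delta_i\Delta E$.
Thus $(E,E)$ is a supersolution of the last linear cooperative system, and
$U_i\le E$ for $t\ge t_0$. Letting $t_0\to-\infty$, we get $U_1=U_2=0$.
\end{proof}

We measure the deviation from the solutions \eqref{ode} by
$$N=|Y_1-Y_2|+\sum_{i=1}^2\Bigl(|\nabla u_i|^{2/(2\alpha_i+1)}
+|\Delta u_i|^{1/(\alpha_i+1)}\Bigr).$$
Like $M$, this quantity is multiplied by $r^2$ under \eqref{scal}. It vanishes for
\eqref{ode} and for the zero solution. Where $u_i>0$, the system reads
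$$Y_i^{\alpha_i-1}\partial_tY_i=Y_j^{\alpha_i+1}
+\frac{\delta_i}{\alpha_i\Gamma_i}\Delta u_i .$$
Hence there exists $\eta_0\in(0,1/4)$ such that, if $0<\eta\le\eta_0$, then at any
point where $M>0$ and $N\le2\eta M$ we have
\begin{equation}\label{near}
\Bigl|Y_i-\frac M2\Bigr|\le\eta M,\qquad
\Bigl|M_t-\frac{M^2}2\Bigr|\le C\eta M^2\le\frac{M^2}4,\qquad
|\nabla M|\le C\eta^{1/2}M^{3/2}.
\end{equation}
Here $\eta_0$ and $C$ depend only on $p,q,\delta_1,\delta_2$.

The passage from a Liouville theorem to uniform ODE behavior is due to Merle and
Zaag \cite{MZ}. We carry it out by a selection of points in the manner of
\cite[Section~12]{P}, which does not require a type~I estimate beforehand.

\begin{pro}\label{flat}
Under the assumptions of Theorem~\ref{th3}, for each $\eta>0$ there exists
$C_\eta>0$ such that $N\le\eta M+C_\eta$ in $[T/2,T)\times\Omega$.
\end{pro}

\begin{proof}
In case (b) we use \cite[Proposition~5.1]{ST}. For the present nonlinearities, it
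states that a nonstationary, time-nondecreasing solution of the Dirichlet problem
in a smooth bounded domain satisfies \eqref{FM} in $(t_0,T)\times\Omega$ for each
$t_0\in(0,T)$, with $\gamma$ depending on $t_0$ and on the solution.

We may assume that $\eta\le\eta_0$. Suppose that $N-\eta M$ is not bounded above.
By parabolic estimates, $N$ is bounded in $[T/2,T']\times\Omega$ for each $T'<T$.
We can therefore find $t_k\to T$ and $x_k\in\Omega$ such that
$$K_k:=(N-\eta M)(t_k,x_k)\to\infty,\qquad
N\le\eta M+2K_k\ \hbox{ in }[T/2,t_k]\times\Omega .$$
Apply \eqref{scal} about $(t_k,x_k)$, with $r_k^{-2}=N(t_k,x_k)\ge K_k$. The
rescaled solutions are defined in $[-s_k,0]\times\Omega_k$, where
$s_k=(t_k-T/2)r_k^{-2}\to\infty$ and $\Omega_k=r_k^{-1}(\Omega-x_k)$. They satisfy
\begin{equation}\label{resc}
N_k(0,0)=1,\qquad M_k(0,0)\le1/\eta,\qquad N_k\le\eta M_k+2 .
\end{equation}
Along a subsequence, $\Omega_k$ converges locally smoothly to $\Omega_\infty$,
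which is $\R^n$ or a half-space whose closure contains the origin.

Wherever $M_k\ge2/\eta$ we have $N_k\le2\eta M_k$, so that
$\partial_tM_k\ge M_k^2/4$ by \eqref{near}. Thus, once $M_k(\cdot,x)$ exceeds
$2/\eta$, it does so up to time $0$. Integrating, we obtain
\begin{equation}\label{glob}
M_k\le\max\bigl(2/\eta,\,4/|t|\bigr)\quad\hbox{in }[-s_k,0)\times\Omega_k .
\end{equation}
Wherever $M_k\le2/\eta$ we have $N_k\le4$, which bounds the gradients of both
components. Since $M_k(0,0)\le1/\eta$, there exists $\rho>0$ such that
$M_k(0,\cdot)\le2/\eta$ in $\Omega_k\cap B_\rho$ for all large $k$. By the
preceding observation, it follows that
\begin{equation}\label{loc}
M_k\le2/\eta\quad\hbox{in }[-s_k,0]\times(\Omega_k\cap B_\rho).
\end{equation}

By \eqref{glob} and parabolic estimates, a subsequence converges to a solution in
$(-\infty,0)\times\Omega_\infty$. This solution vanishes on
$\partial\Omega_\infty$ and is bounded on $\{t\le t_1\}$ for each $t_1<0$. In case
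(b) it satisfies \eqref{FM}. By \eqref{alt}, Theorem~\ref{th1} and
Propositions~\ref{rigid} and~\ref{half}, it is either zero or of the form
\eqref{ode}. In both cases $N=0$ for $t<0$.

By \eqref{loc} and interior and boundary Schauder estimates, the functions $N_k$
are equicontinuous in $[-1,0]\times(\overline\Omega_k\cap B_{\rho/2})$. Since they
tend to $0$ for $t<0$, we get $N_k(0,0)\to0$. This contradicts \eqref{resc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Since $M\le2Y_j+N$, Proposition~\ref{flat} with $\eta\le1/2$ gives
$N\le4\eta Y_j+2C_\eta$. Also
$|\partial_tu_i-u_j^{p_i}|\le\delta_iN^{\alpha_i+1}$ and
$Y_j^{\alpha_i+1}=(u_j/\Gamma_j)^{p_i}$. As $\eta$ is arbitrarily small,
assertion (ii) follows.

Next set $\Theta=2/M\in(0,\infty]$ and fix $\eta\in(0,1/2)$. By
Proposition~\ref{flat} and \eqref{near}, there exists $\tau\in(0,T)$ such that,
for $t\ge T/2$,
\begin{equation}\label{Theta}
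|\Theta Y_i-1|\le\eta,\qquad|\Theta_t+1|\le\eta,\qquad
|\nabla\sqrt\Theta|\le\eta\qquad\hbox{wherever }\Theta\le\tau .
\end{equation}
Let $t\in(T-\tau/2,T)$. Since $\Theta$ remains positive before time $T$, forward
integration of \eqref{Theta} shows that
\begin{equation}\label{low}
\Theta(t,x)\ge(1-\eta)(T-t),\qquad x\in\Omega .
\end{equation}
Since $T<\infty$, there exist $t_k\to T$ and $x_k\in\Omega$ with
$\Theta(t_k,x_k)\to0$. For any such sequence and $k$ large, backward integration of
\eqref{Theta} gives
\begin{equation}\label{up}
\Theta(t,x_k)\le\Theta(t_k,x_k)+(1+\eta)(t_k-t)<\tau .
\end{equation}
Hence $\inf_\Omega\Theta(t,\cdot)\le(1+\eta)(T-t)$. Together with \eqref{low} and
the first inequality in \eqref{Theta}, this yields
$(T-t)\|Y_i(t)\|_\infty\to1$, which is (i).

Finally, if $a$ is a blow-up point, we may take $x_k\to a$ in \eqref{up}. Then
$\Theta(t,a)\le(1+\eta)(T-t)$. In particular $M(t,a)>0$, so that
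$a\notin\partial\Omega$. Given $R>0$, the gradient bound in \eqref{Theta} implies
$$\Theta\bigl(t,a+y\sqrt{T-t}\bigr)\le\bigl(\sqrt{1+\eta}+\eta R\bigr)^2(T-t),
\qquad|y|\le R,$$
for $t$ close to $T$. We combine this with \eqref{low} and the first inequality in
\eqref{Theta}, and let $\eta\to0$. This proves (iii).
\end{proof}

\begin{res}
(a) Condition \eqref{H} was used only to find $\eps>0$ and
$\mu_i\in(0,\delta_i+\eps)$ satisfying \eqref{cond}. All three theorems hold
whenever such parameters exist. We have not optimized their choice.

(b) By Proposition~\ref{rigid}, the classification of positive ancient solutions
is equivalent to the validity of \eqref{FM} for these solutions. In the at most
four remaining dimensions of Remark~\ref{rem1}(a), we do not know how to prove
\eqref{FM} when \eqref{cond} cannot be satisfied.
\end{res}

\end{document}
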